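\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{tikz}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Unimodular covers of lattice 3-polytopes]{Integer decomposition and unimodular covers of lattice 3-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice polytope has the integer decomposition property (IDP) if every lattice point of its $k$-th dilate is a sum of $k$ of its lattice points. A cover by unimodular simplices implies this property, and the converse is known to fail in dimension $5$. We prove the converse in dimension $3$, where it was an open question: every IDP $3$-polytope of normalized volume $V$ is a union of fewer than $2V$ unimodular tetrahedra. Together with the recent proof of Oda's conjecture in dimension $3$, this gives a unimodular cover of every smooth lattice $3$-polytope.

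We also treat lattice $3$-polytopes which are not IDP. If exactly $\gamma$ lattice points of the second dilate do not decompose, then unimodular tetrahedra cover the polytope up to a set of normalized volume at most $2\gamma$, and at most $\binom{k+1}{3}\gamma$ lattice points of the $k$-th dilate do not decompose. Each of these bounds is attained for every $\gamma\geq 1$.
\end{abstract}

\maketitle

\section{Introduction}

A cover by unimodular simplices is a simple geometric reason for the lattice points in the dilates of a lattice polytope to split into lattice points of the polytope. Seb\H{o} conjectured in \cite{Seb90}, in the language of Hilbert bases of cones, that such a cover exists whenever all these points split, and he proved his conjecture for cones of dimension at most $3$. A polytope of dimension $5$ refuting it was found in \cite{BG99}. By \cite{BGHMW99} the same polytope violates the weaker integer analogue of Carath\'eodory's theorem, and the two properties were separated in \cite{Bru07}. For polytopes of dimension $3$ and $4$ the question remained open. In dimension $3$, unimodular covers have been constructed for several special classes: for second dilates in \cite{KS03}, for parallelepipeds, smooth centrally symmetric polytopes and certain Cayley sums in \cite{CS23}, and for integer hulls of ellipsoids in \cite{Gub21}. The strongest general result known to us is also from \cite{Gub21}. It says that unimodular tetrahedra cover a neighborhood of the boundary of every very ample $3$-polytope, and hence of every $3$-polytope with the integer decomposition property. Our main theorem shows that in the latter case they cover the whole polytope.

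Dimension $3$ has a special place in this question. It is the first dimension in which a lattice simplex can have large volume without containing lattice points other than its vertices. It is also the first in which the integer decomposition property does not imply the existence of a unimodular triangulation (\cite{KS03}), so that covers cannot be replaced by triangulations. A further motivation comes from Oda's conjecture that smooth polytopes have the integer decomposition property. In dimension $3$ this is now a theorem, see \cite{CL26}, which builds on a proof produced by Micha{\l}ek. Regular unimodular triangulations were found by computer in \cite{HH26} for all smooth $3$-polytopes with at most $50$ lattice points. We obtain unimodular covers without any bound on the size.

Let us fix the notation and recall the two classical results that we need. General references are \cite{BG09} and \cite{HPPS21}.

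A \textit{lattice polytope} $P\subseteq \R^n$ is the convex hull $\conv(\cdot)$ of finitely many points of $\Z^n$. By a \textit{lattice $3$-polytope} we mean a lattice polytope of dimension $3$ in $\R^3$. We write $\Vol$ for the \textit{normalized volume}, which is $n!$ times the Lebesgue measure. A lattice simplex is \textit{empty} if its vertices are its only lattice points. It is \textit{unimodular} if every lattice point of its affine hull is an integral affine combination of its vertices. For a simplex of full dimension, this means that its normalized volume is $1$.

For $k\in \Z_{\geq 1}$, a \textit{hole of degree $k$} of $P$ is a lattice point of $kP$ which is not a sum of $k$ lattice points of $P$. We denote the number of these holes by $\gamma_k(P)$. The polytope $P$ has the \textit{integer decomposition property}, or is \textit{IDP}, if $\gamma_k(P)=0$ for all $k$. Such polytopes are often also called normal.

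Let $P$ have dimension $n$. A \textit{unimodular cover} of $P$ is a set of $n$-dimensional unimodular simplices with union $P$. Following \cite{FZ99}, we call it \textit{binary} if every point of $P$ outside finitely many hyperplanes lies in an odd number of the simplices. We say that $P$ has the \textit{integer Carath\'eodory property} if, for all $k$, every lattice point of $kP$ is a sum of $k$ lattice points of $P$ of which at most $n+1$ are distinct. For a unimodular simplex $U$, every lattice point of $kU$ is a sum of $k$ vertices of $U$. Hence we have
\begin{align}\label{chain}
\text{unimodular cover}\ \Longrightarrow\ \text{integer Carath\'eodory property}\ \Longrightarrow\ \text{IDP}.
\end{align}

In the plane all these properties hold automatically, because empty triangles are unimodular by Pick's formula.

\begin{thm}[see \cite{HPPS21}]\label{planar}
Every lattice polytope of dimension $2$ has a triangulation into unimodular triangles. In particular, it is IDP.
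\end{thm}

In dimension $3$ there are empty simplices of every volume, and they were classified by White.

\begin{thm}[\cite{Whi64}]\label{White}
Every empty lattice tetrahedron in $\R^3$ of normalized volume $q$ is mapped by an affine automorphism of $\Z^3$ onto
\begin{align*}
T(p,q):=\conv\big((0,0,0),(1,0,0),(0,0,1),(p,q,1)\big)
\end{align*}
for some $p\in \Z$ with $\gcd(p,q)=1$.
\end{thm}

Our main result reverses both implications of \eqref{chain} in dimension $3$.

\begin{thm}\label{main}
For a lattice $3$-polytope $P$ the following conditions are equivalent.
\begin{enumerate}
\item $P$ is IDP.
\item Every point of $P\cap \frac{1}{2}\Z^3$ is the midpoint of two, possibly equal, lattice points of $P$.
\item $P$ has a binary unimodular cover.
\item $P$ has a unimodular cover.
\item $P$ has the integer Carath\'eodory property.
\end{enumerate}
If they hold, then $P$ is a union of at most $2\Vol(P)-1$ unimodular tetrahedra.
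\end{thm}

The equivalence of the first two conditions is well known. What is new is that they imply the other three. The second condition says that $\gamma_2(P)=0$, and we will see that in general $\gamma_2(P)$ bounds how far $P$ is from having a unimodular cover.

The proof is elementary and uses no computer calculations. We reduce the volume of an empty tetrahedron with the help of a lattice point just beyond one of its facets. This reduction is due to Codenotti and Santos \cite{CS23}, who find such a point in $P$ by using the special shape of their polytopes. The new ingredient is the inequality in Lemma \ref{max_min}. It shows that $P$ contains such a point as soon as a single half-integral interior point of the tetrahedron is the midpoint of two lattice points of $P$, however far away these two points are.

In Section 2 we describe the half-integral points of an empty tetrahedron, attach four neighboring lattice points to it and recall the reduction step. Section 3 deals with tetrahedra none of whose neighbors lies in $P$, and we show that they produce holes. In Section 4 we decompose an arbitrary lattice $3$-polytope, with signs, into such tetrahedra and unimodular ones. We deduce Theorem \ref{main} in Section 5 and apply it to smooth polytopes and Cayley sums. The last section contains sharp bounds for polytopes with holes.

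\section{Half-integral points and neighbors of an empty lattice tetrahedron}

Let $T=\conv(v_1,v_2,v_3,v_4)\subseteq \R^3$ be a lattice tetrahedron. For $(z,k)\in \R^3\times \R$ we define $\lambda(z,k)\in \R^4$ by
\begin{align*}
(z,k)=\sum_{i=1}^4\lambda_i(z,k)\cdot (v_i,1).
\end{align*}
The map $\lambda$ is linear, the entries of $\lambda(z,k)$ sum to $k$, and for $k>0$ they are all non-negative if and only if $z\in kT$. We abbreviate the barycentric coordinates $\lambda(u,1)$ of a point $u$ to $\lambda(u)$. By Cramer's rule,
\begin{align}\label{Cramer}
\Vol\big(\conv(\{u\}\cup\{v_j\mid j\neq i\})\big)=|\lambda_i(u)|\cdot \Vol(T).
\end{align}

We call $h\in \Z^3$ a \textit{box point} of $T$ if $0<\lambda_i(h,2)<1$ for all $i$. In this case $\frac{1}{2}h$ is a half-integral interior point of $T$. The next proposition is a standard consequence of White's theorem.

\begin{prop}\label{box_points}
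Let $T$ be an empty lattice tetrahedron with $q:=\Vol(T)\geq 2$.
\begin{enumerate}
\item $T$ has exactly $q-1$ box points. For each $i$, the map $h\mapsto \lambda_i(h,2)$ is a bijection from the box points onto $\{\frac{1}{q},\dotsc,\frac{q-1}{q}\}$.
\item Every lattice point of $kT$ is either a sum of $k$ vertices of $T$ or a sum of one box point and $k-2$ vertices of $T$. Up to the order of the summands, it has only one representation of these kinds.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem \ref{White} we may assume that $T=T(p,q)$, with the vertices in the order given there. For $z=(z_1,z_2,z_3)$ we compute
\begin{align*}
\lambda(z,k)=(k-z_1-z_3,\ z_1,\ z_3,\ 0)+\frac{z_2}{q}\,(p,-p,-1,1).
\end{align*}
So $\lambda$ maps $\Z^3\times \Z$ bijectively onto $\Lambda:=\Z^4+\Z\cdot\frac{1}{q}(p,-p,-1,1)$. Writing $\{\cdot\}$ for the fractional part, the non-zero elements of $\Lambda\cap[0,1)^4$ are
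\begin{align*}
\left(\left\{\frac{mp}{q}\right\},\left\{\frac{-mp}{q}\right\},\left\{\frac{-m}{q}\right\},\left\{\frac{m}{q}\right\}\right),\qquad 1\leq m\leq q-1.
\end{align*}
Since $\gcd(p,q)=1$, each of the four entries runs through $\frac{1}{q},\dotsc,\frac{q-1}{q}$. In particular no entry is zero, so the first two entries sum to $1$, and so do the last two. These vectors are therefore exactly the vectors $\lambda(h,2)$ of the box points $h$, which proves (1). For (2), we split the non-negative vector $\lambda(z,k)$ into its integral and its fractional part.
\end{proof}

For each vertex of $T$ we now single out the box point in which this vertex has the largest weight.

\begin{defi}
Let $T$ be an empty lattice tetrahedron with $q:=\Vol(T)\geq 2$. For $1\leq i\leq 4$, let $h^{(i)}$ be the box point with $\lambda_i(h^{(i)},2)=\frac{q-1}{q}$. We call the four lattice points $g_i:=h^{(i)}-v_i$ the \textit{neighbors} of $T$, and the tetrahedra
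\begin{align*}
C_i:=\conv(\{g_i\}\cup\{v_j\mid j\neq i\})
\end{align*}
the \textit{caps} of $T$.
\end{defi}

By Proposition \ref{box_points} there are integers $w_{ij}$ for $j\neq i$ with
\begin{align}\label{weights}
\lambda_i(g_i)=-\frac{1}{q},\qquad \lambda_j(g_i)=\frac{w_{ij}}{q},\qquad 1\leq w_{ij}\leq q-1,\qquad \sum_{j\neq i}w_{ij}=q+1.
\end{align}
In particular, all four caps are unimodular by \eqref{Cramer}. Figure \ref{example_figure} shows an example.

\begin{figure}[H]
\begin{tikzpicture}[x=0.7cm,y=0.7cm]
\begin{scope}
\draw[step=1.0,gray!60,thin] (-1.3,-1.3) grid (3.3,5.3);
\draw[line width=1pt] (0,0)--(1,0)--(3,5)--(2,5)--cycle;
\foreach \a/\b in {1/1,1/2,2/3,2/4}{\fill (\a,\b) circle (2.5pt);}
\node at (1,-2.2) {$2T$ at height $1$};
\end{scope}
\begin{scope}[shift={(6,0)}]
\draw[step=1.0,gray!60,thin] (-1.3,-1.3) grid (3.3,5.3);
\draw[line width=1pt] (0,0)--(1,0);
\fill (0,0) circle (2.5pt) node[above left] {$v_1$};
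\fill (1,0) circle (2.5pt) node[below right] {$v_2$};
\draw[fill=white] (1,1) circle (2.5pt) node[above right] {$g_3$};
\draw[fill=white] (0,-1) circle (2.5pt) node[above left] {$g_4$};
\node at (1,-2.2) {$T$ at height $0$};
\end{scope}
\begin{scope}[shift={(12,0)}]
\draw[step=1.0,gray!60,thin] (-1.3,-1.3) grid (3.3,5.3);
\draw[line width=1pt] (0,0)--(2,5);
\fill (0,0) circle (2.5pt) node[below left] {$v_3$};
\fill (2,5) circle (2.5pt) node[below right] {$v_4$};
\draw[fill=white] (1,2) circle (2.5pt) node[below right] {$g_1$};
\draw[fill=white] (1,3) circle (2.5pt) node[above left] {$g_2$};
\node at (1,-2.2) {$T$ at height $1$};
\end{scope}
\end{tikzpicture}
\caption{\label{example_figure}The four box points of $T=T(2,5)$ on the left, and its four neighbors in the middle and on the right. The height is the third coordinate.}
\end{figure}

We write $[X]$ for the indicator function of a set $X\subseteq \R^3$, and $f\doteq f'$ if two functions agree outside a finite union of planes. A neighbor allows us to trade $T$ for smaller tetrahedra. This is the reduction step of \cite{CS23}, which we need as an identity of indicator functions.

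\begin{lemma}\label{flip}
Let $T$ be an empty lattice tetrahedron with $q:=\Vol(T)\geq 2$, and let $g_i$ be a neighbor of $T$. Then there are lattice tetrahedra $T',T'',T'''\subseteq \conv(T\cup\{g_i\})$ of total normalized volume $q+1$ with
\begin{align*}
[T]+[C_i]\doteq [T']+[T'']+[T'''].
\end{align*}
\end{lemma}
\begin{proof}
From \eqref{weights} we get
\begin{align*}
\frac{q}{q+1}\,g_i+\frac{1}{q+1}\,v_i=\sum_{j\neq i}\frac{w_{ij}}{q+1}\,v_j.
\end{align*}
So the segment from $v_i$ to $g_i$ crosses the common facet of $T$ and $C_i$ in its relative interior, and $T\cup C_i=\conv(T\cup\{g_i\})$ is a bipyramid over this facet. The bipyramid is also triangulated by the three tetrahedra around the segment. They arise from $T$ by replacing a vertex $v_j$ with $j\neq i$ by $g_i$, so their normalized volumes are the numbers $w_{ij}$ by \eqref{Cramer}.
\end{proof}

\section{Empty tetrahedra without a neighbor in a given lattice 3-polytope}

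Lemma \ref{flip} can be used inside a polytope $P$ only if $P$ contains a neighbor. In this section we study the tetrahedra for which this fails.

\begin{defi}
Let $P$ be a lattice $3$-polytope. An empty lattice tetrahedron $T\subseteq P$ with $\Vol(T)\geq 2$ is \textit{isolated in $P$} if none of its four neighbors lies in $P$.
\end{defi}

Although this condition excludes only four points, it restricts every lattice point of $P$.

\begin{lemma}\label{max_min}
Let $T$ be isolated in the lattice $3$-polytope $P$. Then the barycentric coordinates of every $u\in P\cap \Z^3$ with respect to $T$ satisfy
\begin{align*}
\max_{1\leq j\leq 4}\lambda_j(u)+\min_{1\leq j\leq 4}\lambda_j(u)\geq 1.
\end{align*}
\end{lemma}
\begin{proof}
Let $q:=\Vol(T)$, and choose $i$ such that $\lambda_i(u)$ is minimal. Since $T$ has no interior lattice points, we have $\lambda_i(u)\leq 0$. The cap $C_i$ is unimodular, so there are integers $a$ and $a_j$ with
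\begin{align*}
u=a\,g_i+\sum_{j\neq i}a_jv_j,\qquad a+\sum_{j\neq i}a_j=1.
\end{align*}
By \eqref{weights} we have $\lambda_i(u)=-\frac{a}{q}$, and thus $a\geq 0$.

Suppose that $a_j\leq 0$ for all $j\neq i$. Then $a=1+\sum_{j\neq i}|a_j|$, and
\begin{align*}
g_i=\frac{1}{a}\Big(u+\sum_{j\neq i}|a_j|\,v_j\Big)
\end{align*}
is a convex combination of points of $P$. This is impossible because $T$ is isolated. So $a_j\geq 1$ for some $j\neq i$, and with $w_{ij}\geq 1$ we obtain
\[
\lambda_j(u)=a_j+\frac{a\,w_{ij}}{q}\geq 1+\frac{a}{q}=1-\lambda_i(u).\qedhere
\]
\end{proof}

Two lattice points which satisfy this inequality can never add up to a box point.

\begin{prop}\label{isolated_holes}
Let $T$ be isolated in the lattice $3$-polytope $P$. Then every box point of $T$ is a hole of degree $2$ of $P$.
\end{prop}
\begin{proof}
A box point $h$ is a lattice point of $2T\subseteq 2P$. Suppose that $h=u+u'$ with $u,u'\in P\cap \Z^3$. Then
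\begin{align*}
\lambda_j(u)+\lambda_j(u')=\lambda_j(h,2)<1\qquad\text{for all } j.
\end{align*}
We use this for an index where $\lambda_j(u)$ is maximal and for an index where $\lambda_j(u')$ is maximal, and get
\begin{align*}
\max_j\lambda_j(u)+\min_j\lambda_j(u')<1,\qquad \max_j\lambda_j(u')+\min_j\lambda_j(u)<1.
\end{align*}
The four terms on the left-hand sides thus have a sum less than $2$. By Lemma \ref{max_min}, applied to $u$ and to $u'$, their sum is at least $2$. This is a contradiction.
\end{proof}

Since an isolated tetrahedron has at least one box point, we have the following corollary.

\begin{coro}\label{no_isolated}
A lattice $3$-polytope $P$ with $\gamma_2(P)=0$ contains no isolated tetrahedron.
\end{coro}

\begin{rem}\label{dimension_four}
The reduction step rests on the fact that all barycentric coordinates of a neighbor are less than $1$. In dimension $4$, the decomposition of a box point need not yield a lattice point with this property.

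Take as lattice the vectors with coordinate sum $1$ in $\Z^5+\Z h$, where $h=\frac{1}{3}(1,1,1,1,2)$. The five unit vectors span an empty simplex $S$ of normalized volume $3$, and $h=u+u'$ for the lattice points
\begin{align*}
u=\tfrac{1}{3}(5,-4,2,-1,1),\qquad u'=\tfrac{1}{3}(-4,5,-1,2,1).
\end{align*}
Suppose that $c\in\conv(S\cup\{u,u'\})$ is a lattice point whose coordinates are all less than $1$. Since $\frac{1}{2}(u+u')\in S$, the point $c$ lies in $\conv(S\cup\{u\})$ or in $\conv(S\cup\{u'\})$, and by symmetry we may assume the former. Then $c\geq \mu u$ coordinatewise for some $\mu\geq 0$, and $c_1\leq \frac{2}{3}$ gives $\mu\leq \frac{2}{5}$. Hence $c_2\geq -\frac{1}{3}$ and $c_j\geq 0$ for $j\neq 2$. As $c\notin S$, we get $c_2=-\frac{1}{3}$. So $3c$ is congruent to $(2,2,2,2,1)$ modulo $3$, which forces $3c=(2,-1,2,2,1)$. But then $c$ has coordinate sum $2$, a contradiction.
\end{rem}

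\section{A signed decomposition of lattice 3-polytopes into unimodular and isolated tetrahedra}

We now start from a triangulation of an arbitrary lattice $3$-polytope and apply the reduction step as long as possible. In the following proposition the lists may be empty, and we allow repetitions.

\begin{prop}\label{decomposition}
Let $P$ be a lattice $3$-polytope. Then there are tetrahedra $R_1,\dotsc,R_r$ isolated in $P$ and unimodular tetrahedra $U_1,\dotsc,U_s,W_1,\dotsc,W_t\subseteq P$ with
\begin{align}\label{signed}
[P]\doteq \sum_{l=1}^r[R_l]+\sum_{l=1}^s[U_l]-\sum_{l=1}^t[W_l]
\end{align}
and $s\leq 2\Vol(P)-1$. Moreover, $P=R_1\cup\dotsb\cup R_r\cup U_1\cup\dotsb\cup U_s$.
\end{prop}
\begin{proof}
We consider pairs of finite lists $(\mathcal T,\mathcal W)$, where $\mathcal T$ consists of lattice tetrahedra in $P$, $\mathcal W$ consists of unimodular tetrahedra in $P$, and
\begin{align*}
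[P]\doteq\sum_{T\in \mathcal T}[T]-\sum_{W\in \mathcal W}[W].
\end{align*}
To such a pair we assign the non-negative integer
\begin{align*}
e(\mathcal T):=\sum_{T\in \mathcal T}(\Vol(T)-1).
\end{align*}
At the start, $\mathcal T$ is a lattice triangulation of $P$ and $\mathcal W$ is empty, so $e(\mathcal T)\leq \Vol(P)-1$.

Suppose that some $T\in \mathcal T$ is neither unimodular nor isolated in $P$. If $T$ is not empty, we replace it by the tetrahedra of its stellar subdivision at a lattice point which is not a vertex. There are at least two of them and their total volume is that of $T$, so $e(\mathcal T)$ drops by at least $1$. If $T$ is empty, then $P$ contains a neighbor $g_i$ of $T$. We replace $T$ by the three tetrahedra of Lemma \ref{flip} and append the cap $C_i$ to $\mathcal W$. All four lie in $P$ by convexity. With $q=\Vol(T)$, the summand $q-1$ of $e(\mathcal T)$ is replaced by $(q+1)-3$, so $e(\mathcal T)$ drops by $1$.

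In both cases the identity for $[P]$ is preserved. After at most $\Vol(P)-1$ steps, every member of $\mathcal T$ is therefore unimodular or isolated, and we have \eqref{signed} with $t\leq \Vol(P)-1$. Integrating \eqref{signed} gives $s\leq \Vol(P)+t\leq 2\Vol(P)-1$.

Finally, by \eqref{signed} every point of $P$ outside finitely many planes lies in some $R_l$ or $U_l$. These points are dense in $P$, and the union of the $R_l$ and $U_l$ is a closed subset of $P$. So this union is $P$.
\end{proof}

The isolated tetrahedra in such a decomposition account for all holes of degree $2$, and for each of them exactly once.

\begin{thm}\label{partition}
Let $P$ be a lattice $3$-polytope with a decomposition as in Proposition \ref{decomposition}. Then the set of holes of degree $2$ of $P$ is the disjoint union of the sets of box points of $R_1,\dotsc,R_r$. In particular,
\begin{align*}
\gamma_2(P)=\sum_{l=1}^r(\Vol(R_l)-1).
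\end{align*}
\end{thm}
\begin{proof}
All box points of the $R_l$ are holes by Proposition \ref{isolated_holes}.

Conversely, let $h$ be a hole of degree $2$ and put $x:=\frac{1}{2}h\in P$. By Theorem \ref{planar}, the point $x$ lies in no lattice polygon contained in $P$. So it is neither on the boundary of $P$ nor on the boundary of a lattice tetrahedron in $P$. All indicator functions in \eqref{signed} are thus constant near $x$, and \eqref{signed} holds at $x$. Since $h$ is a hole, $x$ lies in none of the unimodular tetrahedra $U_l$ and $W_l$. Hence there is exactly one index $l$ with $x\in R_l$. The lattice point $h\in 2R_l$ is not a sum of two vertices of $R_l$, so it is a box point of $R_l$ by Proposition \ref{box_points}. The same proposition gives the formula for $\gamma_2(P)$.
\end{proof}

\section{Unimodular covers of IDP 3-polytopes, smooth 3-polytopes and Cayley sums of polygons}

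We can now put the results of the last two sections together.

\begin{proof}[Proof of Theorem \ref{main}]
Condition (2) says that $\gamma_2(P)=0$, so it follows from (1). Condition (3) implies (4) by definition, and the implications from (4) to (5) and from (5) to (1) are those of \eqref{chain}.

Assume (2). By Corollary \ref{no_isolated} we have $r=0$ in Proposition \ref{decomposition}. So $P=U_1\cup\dotsb\cup U_s$ with $s\leq 2\Vol(P)-1$, which is the last claim of the theorem. Collecting equal terms in \eqref{signed}, we get
\begin{align*}
[P]\doteq \sum_U c_U[U]\qquad\text{with } c_U\in \Z,
\end{align*}
where $U$ runs through the unimodular tetrahedra in $P$. Reduction modulo $2$ shows that every point of $P$ outside finitely many planes lies in an odd number of the tetrahedra $U$ with odd $c_U$. The union of these tetrahedra is closed and dense in $P$, so they form a binary unimodular cover. This proves (3).
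\end{proof}

A lattice $3$-polytope is \textit{smooth} if every vertex lies on exactly three edges and the primitive directions of these edges form a basis of $\Z^3$. For such polytopes we can combine our theorem with the following recent result, which is used nowhere else in this paper.

\begin{thm}[\cite{CL26}]
Every smooth lattice $3$-polytope is IDP.
\end{thm}

This allows us to drop the assumption of central symmetry from the covering theorem for smooth polytopes in \cite{CS23}.

\begin{coro}
Every smooth lattice $3$-polytope has a binary unimodular cover. In particular, it has the integer Carath\'eodory property.
\end{coro}

For lattice polygons $A,B\subseteq \R^2$, the \textit{Cayley sum} is the lattice $3$-polytope $\conv\big((A\times\{0\})\cup(B\times\{1\})\big)$. By \cite{CS23} it has a unimodular cover if the normal fan of one polygon refines that of the other. We get a condition which is both necessary and sufficient.

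\begin{coro}
The Cayley sum $P$ of two lattice polygons $A,B\subseteq \R^2$ has a unimodular cover if and only if
\begin{align*}
(A\cap \Z^2)+(B\cap \Z^2)=(A+B)\cap \Z^2.
\end{align*}
\end{coro}
\begin{proof}
The sections of $2P$ at the heights $0$, $1$ and $2$ are $2A$, $A+B$ and $2B$. By Theorem \ref{planar} there are no holes at the heights $0$ and $2$. So the displayed equation is equivalent to $\gamma_2(P)=0$, and Theorem \ref{main} applies.
\end{proof}

\begin{rem}
In view of Theorem \ref{planar}, Theorem \ref{main} and the lattice pyramids over the example of \cite{BG99}, dimension $4$ is the only one in which we do not know whether every IDP polytope has a unimodular cover. Remark \ref{dimension_four} shows where our argument breaks down there. We also do not decide whether smooth $3$-polytopes have unimodular triangulations, or whether Seb\H{o}'s conjecture holds for $4$-dimensional cones whose Hilbert basis does not lie in an affine hyperplane.
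\end{rem}

\section{Sharp bounds for lattice 3-polytopes with a given number of holes of degree two}

For a lattice $3$-polytope $P$, let $N(P)$ be the set of points of $P$ which lie in no unimodular tetrahedron contained in $P$. Theorem \ref{main} says that $N(P)$ is empty if $\gamma_2(P)=0$. With Theorem \ref{partition} we obtain a quantitative version.

\begin{thm}\label{bounds}
Let $P$ be a lattice $3$-polytope. Then
\begin{align*}
\Vol(N(P))\leq 2\gamma_2(P)\qquad\text{and}\qquad \gamma_k(P)\leq \binom{k+1}{3}\gamma_2(P)\quad\text{for all } k\geq 2.
\end{align*}
\end{thm}
\begin{proof}
We take a decomposition as in Proposition \ref{decomposition}. Then $N(P)\subseteq R_1\cup\dotsb\cup R_r$. Since $\Vol(R_l)\geq 2$, Theorem \ref{partition} gives
\begin{align*}
\Vol(N(P))\leq \sum_{l=1}^r\Vol(R_l)\leq 2\sum_{l=1}^r(\Vol(R_l)-1)=2\gamma_2(P).
\end{align*}

A hole of degree $k$ lies in none of the dilates $kU_l$, so it lies in some $kR_l$. By Proposition \ref{box_points} it is a sum of a box point of $R_l$ and $k-2$ vertices of $R_l$. By Theorem \ref{partition} there are $\gamma_2(P)$ choices for $l$ together with the box point, and for each of them there are $\binom{k+1}{3}$ multisets of $k-2$ vertices.
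\end{proof}

Neither bound can be improved, whatever the value of $\gamma_2(P)$ is.

\begin{prop}
Let $\gamma\in \Z_{\geq 1}$. The tetrahedron
\begin{align*}
P_\gamma:=\conv\big((0,0,0),(\gamma,0,0),(0,0,1),(1,2,1)\big)
\end{align*}
satisfies $\gamma_2(P_\gamma)=\gamma$ and $\Vol(N(P_\gamma))=2\gamma$. The tetrahedron $T(1,\gamma+1)$ has exactly $\binom{k+1}{3}\gamma$ holes of degree $k$ for every $k\geq 2$.
\end{prop}
\begin{proof}
The lattice points of $P_\gamma$ are $(0,0,1)$, $(1,2,1)$ and the points $(a,0,0)$ with $0\leq a\leq \gamma$. All of them have an even second coordinate. So $P_\gamma$ contains no unimodular tetrahedron, and $\Vol(N(P_\gamma))=\Vol(P_\gamma)=2\gamma$. The sections of $2P_\gamma$ at the heights $0$ and $2$ are second dilates of lattice segments and contain no holes. The section at height $1$ is the parallelogram spanned by $(\gamma,0)$ and $(1,2)$. Its lattice points with second coordinate $0$ or $2$ are sums of two lattice points of $P_\gamma$. The remaining ones are the points $(a,1,1)$ with $1\leq a\leq \gamma$, and these are holes.

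The tetrahedron $T(1,\gamma+1)$ is empty, since it lies between the heights $0$ and $1$ and meets both in a primitive segment. By Proposition \ref{box_points}, its holes of degree $k$ correspond bijectively to the choices of one of its $\gamma$ box points and a multiset of $k-2$ vertices.
\end{proof}

\end{document}
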